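# THE LOGISTIC BRANCHING PROCESS SEEN AT AN EXPONENTIAL TIME

Claude

*Autonomous unpublished manuscript*

For a branching process with logistic growth in which natural deaths occur, Lambert expressed the resolvent, the law of the absorption time and the entrance law from infinity through a solution of a Riccati equation. We give a short proof of these results under the original assumptions. It rests on one linear integral equation, satisfied by the Laplace transform of the process at an independent exponential time. The Riccati solution need not be constructed beforehand: it appears as the logarithmic derivative of the limit of this transform when the initial state goes to infinity. The same equation rules out explosion and yields Grey's criterion and the mean absorption time. The argument uses no dual process, and it applies to both continuous and discrete state-space.

## 1. Introduction.

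1.1. *Presentation of the problem.* The logistic branching process, or LB-process, was introduced by Lambert [8]. It describes a branching population whose members compete in pairs. When its paths are continuous, it solves

$$dZ_t=bZ_t\,dt-cZ_t^2\,dt+\sqrt{\gamma Z_t}\,dB_t .$$

In general it is specified by a branching mechanism $\psi$ and a competition rate $c>0$.

Competition destroys the branching property, yet the law of $Z$ can still be computed. Suppose that natural deaths occur and that the jumps have a logarithmic moment. The main result of [8], Theorem 3.9 together with Corollary 3.10, gives the resolvent of $Z$ and the law of its absorption time, and shows that $Z$ can be started at infinity. The formulae involve the nonnegative solution $w_q$, vanishing at infinity, of

$$y'-y^2=-qr^2, \tag{1}$$

where $q>0$ and $r$ is an explicit function. Our purpose is to prove this result by elementary means.

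1.2. *Earlier approaches.* The proof in [8] has three separate parts. First, $w_q$ is built by studying the orbits of (1) and their position relative to the graph of $\sqrt q\,r$. Second, almost sure absorption under Grey's condition [6] is obtained from the recurrence of an Ornstein–Uhlenbeck type process and the asymptotic analysis of another Riccati equation. Third, a differential equation is solved for the resolvent, and a partial differential equation is integrated for the mean absorption time. Leman and Pardo [9] extend this approach to a Brownian environment. They too begin with a lemma on (1), and they take almost sure absorption as an input.

A second approach is due to Foucart. In [2] he establishes a Laplace duality between $Z$ and a diffusion, and classifies the boundaries of that diffusion by Feller's tests. In [3] he adds a Siegmund duality and derives the law of the absorption time from the theory of hitting times of diffusions. Foucart and Vidmar [5] treat first passage times for a wider class. These works reach well beyond the logarithmic moment assumption, which we keep.

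From [8] we retain the second-order equation for the resolvent and the change of variable $\theta$; both are rederived below. We integrate that equation twice, as is done in [8] with $q=0$ for the mean. The kernel $s\wedge t$ that results is the classical Green function of the half-line (see [7]), and in the language of [2] our identity is a resolvent equation for the dual diffusion in natural scale. Factoring a second-order operator through a Riccati solution is classical too. We treat weak convergence through a Feller semigroup on $[0,\infty]$, as in [2, 4].

1.3. *Statement of results.* Let $\tau$ be an independent exponential time with parameter $q$. For a suitable change of variable $\varphi$, put $f_x(s)=1-e^{-x\varphi(s)}$ and $u_x(s)=\mathbb E_x(f_{Z_\tau}(s))$. Everything will follow from the identity

$$u_x(s)=q\int_0^\infty (s\wedge t)\,(f_x-u_x)(t)\,r^2(t)\,dt .$$

Letting $x\to\infty$ gives the entrance law, and with it the solution $w_q=u_\infty'/(1-u_\infty)$ of (1). Since $u_\infty$ is monotone, we also get $w_q(s)\le q\int_s^\infty r^2$, which is the only estimate on $w_q$ that we need. Letting instead $s\to\infty$ and then $q\to0$ gives the mean absorption time, and hence almost sure absorption. The resolvent formula comes from two first-order linear equations.

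The theorems are Lambert's, and our contribution is this order of deduction. It removes the first two parts of the original proof and the partial differential equation, without calling on duality or diffusion theory in their place. Apart from Itô's formula and elementary analysis, we quote only a textbook theorem on Feller semigroups, and only for the convergence of laws on path space.

Section 2 states the result for integer-valued populations. Section 3 contains the main theorem, its corollary and their proofs. Section 4 proves the lemmas and transfers the argument to the discrete setting.

## 2. The discrete setting.

Let $c,d>0$, and let $\pi_i\ge0$ satisfy $\rho=\sum_{i\ge1}\pi_i<\infty$ and $\sum_{i\ge1}\pi_i\log i<\infty$. The discrete LB-process is the minimal chain that jumps from $n$ to $n+i$ at rate $n\pi_i$, and from $n$ to $n-1$ at rate $dn+cn(n-1)$. Write $\mathbb P_x$ for its law when started at $x$, and $T_a$ for its hitting time of $0$. For $z\in(0,1]$, set

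$$\psi(z)=d-(\rho+d)z+\sum_{i\ge1}\pi_iz^{i+1},\qquad m(z)=\int_z^1\frac{\psi(t)\,dt}{ct(1-t)},\qquad \theta(z)=\int_z^1e^{m(t)}\,dt .$$

Let $\xi=\theta(0+)\in(0,\infty]$, let $\varphi:[0,\xi)\to(0,1]$ be the inverse of $\theta$, and put $r=|\varphi'|/\sqrt{c\varphi(1-\varphi)}$.

THEOREM 2.1 ([8], Theorem 2.3). *For each $q>0$, equation* (1) *has exactly one nonnegative solution $w_q$ on $(0,\xi)$ with limit $0$ at $\xi$. The time $T_a$ is a.s. finite under every $\mathbb P_x$. As $x\to\infty$, $\mathbb P_x$ converges weakly to a law $\mathbb P_\infty$, and*

$$\mathbb E_\infty(e^{-qT_a})=\exp\Big(-\int_0^\xi w_q\Big),\qquad \mathbb E_\infty(T_a)=\int_0^\xi sr^2(s)\,ds=\int_0^1\frac{\theta(z)e^{-m(z)}}{cz(1-z)}\,dz<\infty .$$

The proof, in Section 4.2, is a transcription of the continuous case. The next section does not depend on it.

## 3. The continuous setting.

3.1. *Preliminaries.* Let $X$ be a Lévy process without negative jumps, with $\mathbb E(e^{-\lambda X_t})=e^{t\psi(\lambda)}$ and

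$$\psi(\lambda)=\alpha\lambda+\frac\gamma2\lambda^2+\int_0^\infty\big(e^{-\lambda y}-1+\lambda y\mathbf 1_{y<1}\big)\,\Pi(dy),\qquad\lambda\ge0,$$

where $\gamma\ge0$. *Throughout, $X$ is not a subordinator and*

$$\int_1^\infty\log y\;\Pi(dy)<\infty. \tag{L}$$

Fix $c>0$ and $x\in[0,\infty)$. Let $R$ solve $dR_t=dX_t-cR_t\,dt$ with $R_0=x$, and let $T_0$ be its hitting time of $0$. The LB-process is the Markov process defined by the time change

$$\eta_b=\int_0^{b\wedge T_0}\frac{ds}{R_s},\qquad C_t=T_0\wedge\inf\{b:\eta_b>t\},\qquad Z_t=R(C_t).$$

We set $Z_t=\infty$ if $C_t=\infty$; Lemma 3.3 will show that this a.s. never happens. One has $C_t=\int_0^tZ_s\,ds$, and $Z$ stays at $0$ from the absorption time $T_a=\inf\{t:Z_t=0\}$ onward. The law of $Z$ is denoted by $\mathbb P_x$.

Since $\int_0^1(1-e^{-\lambda y})\,d\lambda/\lambda\le1+\log y$ for $y\ge1$, condition (L) makes $\psi(\lambda)/\lambda$ integrable at $0$. We may therefore put

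$$m(\lambda)=\int_0^\lambda\frac{\psi(t)}{ct}\,dt,\qquad\theta(\lambda)=\int_0^\lambda e^{m(t)}\,dt .$$

As $\mathbb P(X_1<0)>0$, there is $\lambda_0>0$ with $\psi(\lambda_0)>0$. By convexity of $\psi$, the function $m'$ is nondecreasing. Hence $\psi$ is positive and increasing on $[\lambda_0,\infty)$, $m(\infty)=\infty$, and $\theta$ is a bijection of $[0,\infty)$. *Grey's condition* is

$$\int_{\lambda_0}^\infty\frac{d\lambda}{\psi(\lambda)}<\infty. \tag{G}$$

Let $\varphi=\theta^{-1}$ and $r=\varphi'/\sqrt{c\varphi}$. Under the substitution $s=\theta(\lambda)$,

$$\frac d{ds}=e^{-m(\lambda)}\frac d{d\lambda},\qquad r^2(s)=\frac{e^{-2m(\lambda)}}{c\lambda},\qquad r^2(s)\,ds=\frac{e^{-m(\lambda)}}{c\lambda}\,d\lambda. \tag{2}$$

3.2. *A key identity.* We state four lemmas, whose proofs are in Section 4.1. The first is Dynkin's formula. For $\lambda>0$, write

$$e_\lambda(z)=e^{-\lambda z},\qquad Qe_\lambda(z)=\big(\psi(\lambda)z+c\lambda z^2\big)e^{-\lambda z}.$$

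Both functions are bounded on $[0,\infty)$, and we give them the value $0$ at $z=\infty$.

LEMMA 3.1. *For $x,t\in[0,\infty)$ and $\lambda>0$,*

$$\mathbb E_x(e_\lambda(Z_t))=e_\lambda(x)+\int_0^t\mathbb E_x(Qe_\lambda(Z_s))\,ds. \tag{3}$$

The second lemma concerns the tail $k(s)=\int_s^\infty r^2$. Note that $\int_0^sk=\int_0^\infty(s\wedge t)r^2(t)\,dt$.

LEMMA 3.2. *The function $k$ is finite on $(0,\infty)$ and integrable at $0$, and $k(0+)=\infty$. Moreover,*

$$I:=\int_0^\infty k(s)\,ds=\int_0^\infty tr^2(t)\,dt$$

*is finite if and only if* (G) *holds.*

Now fix $q>0$, and let $\tau$ be exponential with parameter $q$, independent of $Z$. For $s>0$, set

$$f_z(s)=1-e^{-z\varphi(s)}\quad(0\le z\le\infty),\qquad u_x(s)=\mathbb E_x(f_{Z_\tau}(s))\quad(0\le x<\infty).$$

These functions of $s$ are nondecreasing with values in $[0,1]$, and $f_\infty=1$.

LEMMA 3.3. *For $x\in[0,\infty)$, the process does not explode, $u_x(0+)=0$, and for $s>0$,*

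$$u_x''(s)=qr^2(s)\,(u_x-f_x)(s), \tag{4}$$

$$u_x'(s)=q\int_s^\infty(f_x-u_x)(t)\,r^2(t)\,dt, \tag{5}$$

$$u_x(s)=q\int_0^\infty(s\wedge t)\,(f_x-u_x)(t)\,r^2(t)\,dt. \tag{6}$$

LEMMA 3.4. *Equation* (1) *has exactly one nonnegative solution $w_q$ on $(0,\infty)$ with limit $0$ at $\infty$, and $0<w_q\le qk$. As $x\to\infty$, $u_x$ converges pointwise to*

$$u_\infty(s)=1-\exp\Big(-\int_0^sw_q\Big),$$

*and* (6) *holds for $x=\infty$.*

3.3. *The law of the logistic branching process.* Let $G_{q,x}(\lambda)=\int_0^\infty e^{-qt}\,\mathbb E_x(e^{-\lambda Z_t})\,dt$.

THEOREM 3.5 ([8], Theorem 3.9). *For $x,\lambda\in[0,\infty)$ and $q>0$,*

$$qG_{q,x}(\lambda)=1-\int_0^{\theta(\lambda)}dt\;e^{-\int_t^{\theta(\lambda)}w_q}\int_t^\infty ds\;qr^2(s)\big(1-e^{-x\varphi(s)}\big)e^{-\int_t^sw_q}. \tag{7}$$

*Under* (G)*, the time $T_a$ is $\mathbb P_x$-a.s. finite, with*

$$\mathbb E_x(e^{-qT_a})=1-\int_0^\infty dt\;e^{-\int_t^\infty w_q}\int_t^\infty ds\;qr^2(s)\big(1-e^{-x\varphi(s)}\big)e^{-\int_t^sw_q} \tag{8}$$

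*and*

$$\mathbb E_x(T_a)=\int_0^\infty sr^2(s)\big(1-e^{-x\varphi(s)}\big)\,ds=\int_0^\infty(1-e^{-tx})\,\frac{\theta(t)e^{-m(t)}}{ct}\,dt<\infty. \tag{9}$$

COROLLARY 3.6 ([8], Corollary 3.10). *The LB-process extends to a Feller process on $[0,\infty]$. As $x\to\infty$, $\mathbb P_x$ converges weakly to $\mathbb P_\infty$ on the Skorokhod space of $[0,\infty]$-valued paths. Under $\mathbb P_\infty$, the process is finite at all positive times, and*

$$\mathbb E_\infty(e^{-\lambda Z_\tau})=\exp\Big(-\int_0^{\theta(\lambda)}w_q\Big),\qquad\lambda\ge0. \tag{10}$$

*Under* (G)*, the time $T_a$ is $\mathbb P_\infty$-a.s. finite, with*

$$\mathbb E_\infty(e^{-qT_a})=\exp\Big(-\int_0^\infty w_q\Big) \tag{11}$$

*and*

$$\mathbb E_\infty(T_a)=\int_0^\infty sr^2(s)\,ds=\int_0^\infty\frac{\theta(t)e^{-m(t)}}{ct}\,dt<\infty. \tag{12}$$

PROOF OF THEOREM 3.5. Put $W(s)=\int_0^sw_q$, which is finite because $w_q\le qk$, and put $v=u_x'+w_qu_x$. By (1) and (4), $v'=w_qv-qr^2f_x$. Thus

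$$(e^{-W}v)'=-qr^2f_x\,e^{-W},\qquad(e^Wu_x)'=e^Wv .$$

By (5), $|v|\le2qk$, so $v(\infty)=0$. Also $u_x(0+)=0$. Integrating the first equation from $\infty$ and the second from $0$, we get

$$v(t)=\int_t^\infty qr^2(s)f_x(s)\,e^{W(t)-W(s)}\,ds,\qquad u_x(s)=e^{-W(s)}\int_0^se^{W(t)}v(t)\,dt .$$

Since $qG_{q,x}(\lambda)=1-u_x(\theta(\lambda))$, this is (7).

As $0$ is absorbing,

$$\lim_{s\to\infty}u_x(s)=\mathbb P_x(Z_\tau>0)=\mathbb P_x(T_a>\tau)=1-\mathbb E_x(e^{-qT_a}). \tag{13}$$

Assume (G), so that $I<\infty$. Then $W(\infty)\le qI<\infty$, and letting $s\to\infty$ in the expression for $u_x$ gives (8). Letting $s\to\infty$ in (6) gives, by dominated convergence,

$$\mathbb E_x\Big(\int_0^{T_a}e^{-qt}\,dt\Big)=\int_0^\infty t\,(f_x-u_x)(t)\,r^2(t)\,dt .$$

By (6) again, $0\le u_x\le qI$. Hence, as $q\downarrow0$, we obtain $\mathbb E_x(T_a)=\int_0^\infty tf_x(t)r^2(t)\,dt\le I$. In particular $T_a<\infty$ a.s. The second form of (9) follows from (2). $\square$

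PROOF OF COROLLARY 3.6. Fix $\lambda>0$. By (3), the functions $t\mapsto\mathbb E_x(e_\lambda(Z_t))$ are Lipschitz with a constant $\|Qe_\lambda\|_\infty$ that does not depend on $x$. Their Laplace transforms $G_{q,x}(\lambda)$ are continuous in $x$, by dominated convergence in (7), and converge as $x\to\infty$, by Lemma 3.4. By the Arzelà–Ascoli theorem and the injectivity of the Laplace transform, $x\mapsto\mathbb E_x(e_\lambda(Z_t))$ is therefore continuous and has a limit at $\infty$, for each $t$.

The constants and the functions $e_\lambda$ span a dense subspace of $C[0,\infty]$. So for every $g\in C[0,\infty]$, the map $x\mapsto\mathbb E_x(g(Z_t))$ extends to a function $P_tg\in C[0,\infty]$. Positivity, the identity $P_t1=1$ and the semigroup property extend to $x=\infty$ by continuity. Strong continuity follows from $\|P_te_\lambda-e_\lambda\|_\infty\le t\|Qe_\lambda\|_\infty$.

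Thus $(P_t)$ is a conservative Feller semigroup on a compact metric space. Any such semigroup is that of a càdlàg Markov process whose law on Skorokhod space is weakly continuous in the starting point ([1], Chapter 4, Theorems 2.5 and 2.7). This gives $\mathbb P_\infty$ and the convergence.

Formula (10) for $\lambda>0$ is now Lemma 3.4. Letting $\lambda\downarrow0$ shows that $\mathbb P_\infty(Z_t<\infty)=1$ for almost every $t$. By the Markov property at arbitrarily small such times, $Z$ is finite on $(0,\infty)$ and is absorbed at $0$. Hence (13) holds for $x=\infty$, which gives (11). The proof of (9) used only (6) and (13), so it also gives (12). $\square$

The two remarks below are not needed for the theorem. They recover the rest of the auxiliary results on which its original proof relied.

REMARK 1 (Theorem 3.5 of [8]). *If* (G) *fails and $x>0$, then $T_a=\infty$ a.s.* Otherwise $f_x-u_x$ would have a positive limit at $\infty$, by (13). Since $I=\infty$, (6) would then force $u_x(s)\to\infty$, which is absurd.

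*In all cases $Z_t\to0$ a.s.* Indeed, for $x<\infty$, (6) gives $u_x(s)/(qs)\le\int_0^\infty f_xr^2$, which is finite because $f_x(t)=O(t)$ at $0$. Let $s\downarrow0$ and then $q\downarrow0$. By Fatou's lemma, $T_0=\int_0^\infty Z_t\,dt$ has finite mean. Hence $Z_t\to R(T_0-)=0$.

REMARK 2 (Lemma 3.8 of [8]). The estimates in the proof of Lemma 3.2 show that $k/r=O(\sqrt s\log(1/s))$ as $s\to0$, and that $(k/r)(\theta(\lambda))\le\sqrt{c\lambda}/\psi(\lambda)\to0$ as $\lambda\to\infty$. Therefore $w_q\le qk<\sqrt q\,r$ near both ends of $(0,\infty)$, and by (1), $w_q$ decreases there.

## 4. Proofs.

4.1. *Proofs of Lemmas* 3.1–3.4.

PROOF OF LEMMA 3.1. By Itô's formula and the time change,

$$e_\lambda(R_{b\wedge T_0})-\int_0^{b\wedge T_0}\big(\psi(\lambda)+c\lambda R_s\big)e_\lambda(R_s)\,ds=e_\lambda(R_{b\wedge T_0})-\int_0^{\eta_b}Qe_\lambda(Z_s)\,ds$$

is a local martingale in $b$. Up to time $C_t$, it is bounded by $1+t\|Qe_\lambda\|_\infty$. Let $\sigma_n=\inf\{s:R_s>n\}$, and apply optional stopping at $C_t\wedge\sigma_n$, which is at most $nt$.

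As $n\to\infty$, we have $R(C_t\wedge\sigma_n)\to Z_t$. This is clear if $C_t<\infty$, and otherwise it follows from $R(\sigma_n)\ge n$. The upper limit of the last integral tends to $t\wedge\eta_\infty$, and $Qe_\lambda(Z_s)=0$ for $s\ge\eta_\infty$. Bounded convergence gives (3). $\square$

PROOF OF LEMMA 3.2. By (2), $k(\theta(\lambda))=\int_\lambda^\infty e^{-m(t)}\,dt/(ct)$. For $\lambda\ge\lambda_0$, this yields

$$k(\theta(\lambda))=\int_\lambda^\infty\frac{m'(t)e^{-m(t)}}{\psi(t)}\,dt\le\frac{e^{-m(\lambda)}}{\psi(\lambda)}. \tag{14}$$

So $k$ is finite. Since $m(0)=0$, we have $k(s)\sim c^{-1}\log(1/s)$ as $s\to0$, which proves both assertions at $0$. By (14), $\int_{\theta(\lambda_0)}^\infty k\le\int_{\lambda_0}^\infty d\lambda/\psi(\lambda)$, so (G) implies $I<\infty$.

For the converse, which is used only in Remark 1, the monotonicity of $m'$ gives $m'(t)\theta(t)\ge\int_0^tm'e^m=e^{m(t)}-1$. Hence

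$$I=\int_0^\infty\frac{\theta(t)e^{-m(t)}}{ct}\,dt\ge\int_{\lambda_0}^\infty\frac{1-e^{-m(t)}}{\psi(t)}\,dt,$$

and we conclude because $m(\infty)=\infty$. $\square$

PROOF OF LEMMA 3.3. The Laplace transform $g(\lambda)=\mathbb E_x(e_\lambda(Z_\tau))$ is smooth on $(0,\infty)$. Integrating (3) against $qe^{-qt}\,dt$ gives

$$q\big(g(\lambda)-e^{-\lambda x}\big)=\mathbb E_x(Qe_\lambda(Z_\tau))=c\lambda g''-\psi g'=c\lambda\,e^m(e^{-m}g')'.$$

Since $u_x=1-g\circ\varphi$, this is (4), by (2).

In particular $|u_x''|\le qr^2$, which is integrable at $\infty$. So $u_x'$ has a limit at $\infty$, and this limit is $0$ because $u_x$ is bounded. This proves (5).

Let $p=u_x(0+)=\mathbb P_x(Z_\tau=\infty)$. Then $f_x-u_x$ tends to $-p$ at $0$. If $p$ were positive, (5) and $k(0+)=\infty$ would give $u_x'(0+)=-\infty$, whereas $u_x$ is nondecreasing. Hence $p=0$, and there is no explosion. Integrating (5) from $0$ gives (6), Fubini's theorem being justified by $\int_0^sk<\infty$. $\square$

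PROOF OF LEMMA 3.4. By Helly's selection theorem, every sequence $x_n\to\infty$ has a subsequence along which $1-u_{x_n}$ converges pointwise to a nonincreasing function $h$ with values in $[0,1]$. Dominated convergence in (6) gives

$$1-h(s)=q\int_0^\infty(s\wedge t)\,h(t)\,r^2(t)\,dt. \tag{15}$$

Thus $h$ is continuous with $h(0+)=1$, and then twice differentiable with $h''=qr^2h$. Because $h$ is nonincreasing,

$$-h'(s)=q\int_s^\infty h\,r^2\le q\,k(s)\,h(s).$$

So $h(s)\exp(q\int_0^sk)$ is nondecreasing, and $h>0$. The function $w=-h'/h$ therefore satisfies

$$0<w\le qk,\qquad w'=w^2-h''/h=w^2-qr^2 .$$

It is a nonnegative solution of (1) with limit $0$ at $\infty$.

If $\tilde w$ is another such solution, then $\delta=(w-\tilde w)^2$ satisfies $\delta'=2(w+\tilde w)\delta\ge0$ and $\delta(\infty)=0$, so $\delta=0$. Hence $w=w_q$ is unique, and $h(s)=\exp(-\int_0^sw_q)$ does not depend on the subsequence. This proves the convergence, and (15) is (6) for $x=\infty$. $\square$

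4.2. *Proof of Theorem* 2.1. We return to the notation of Section 2, and send the chain to $\infty$ if it explodes. For $s\in(0,\xi)$, put

$$f_x(s)=1-\varphi(s)^x,\qquad u_x(s)=\mathbb E_x(f_{Z_\tau}(s)),\qquad k(s)=\int_s^\xi r^2 .$$

We check the analogues of Lemma 3.2 and of (3)–(5).

With $\bar\pi_j=\sum_{i\ge j}\pi_i$, we have $\psi(z)=(1-z)(d-\sum_{j\ge1}\bar\pi_jz^j)$ and $\sum_j\bar\pi_j/j<\infty$. So $e^{-m(z)}$ lies between two positive multiples of $z^{d/c}$. Consequently

$$k(\theta(z))=\int_0^z\frac{e^{-m(t)}}{ct(1-t)}\,dt$$

is $O(z^{d/c})$ as $z\to0$, and is equivalent to $c^{-1}\log(1/(1-z))$ as $z\to1$. Thus $k$ is finite, $k(0+)=\infty$, and

$$I=\int_0^\xi k=\int_0^1k(\theta(z))\,e^{m(z)}\,dz<\infty .$$

For $z\in(0,1)$, the generator maps $n\mapsto z^n$ to $n\mapsto\big(\psi(z)\partial_z+cz(1-z)\partial_z^2\big)z^n$. Both functions are bounded and vanish at $n=\infty$. Stopping the chain when it exceeds a level, and letting the level grow, gives (3) for these functions. Hence $g(z)=\mathbb E_x(z^{Z_\tau})$ satisfies

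$$q\big(g(z)-z^x\big)=cz(1-z)g''+\psi g'=cz(1-z)\,e^m(e^{-m}g')',$$

which is (4). Moreover, $u_x'(\theta(z))=e^{-m(z)}g'(z)\to0$ as $z\to0$. This gives (5), with upper limit $\xi$.

The last paragraph of the proof of Lemma 3.3, and the proofs of Lemma 3.4, Theorem 3.5 and Corollary 3.6, rely only on these facts and on the Markov property. They apply unchanged, with $(0,\xi)$ as the range of $s$, the set $\{0,1,\dots,\infty\}$ as state-space, and $n\mapsto z^n$ in place of $e_\lambda$. $\square$
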